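\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{booktabs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}_{p,m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\def\T{{\mathrm{\scriptscriptstyle T}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Enforcing stationarity while preserving zeros\\ in vector autoregressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A vector autoregression can be made stationary by placing a prior on unconstrained matrices and mapping them to the stationary region. Smooth bijections based on partial autocorrelations do not preserve the zeros that encode Granger non-causality. Existing maps that preserve zeros and cover the region are many-to-one, and rescale all coefficients through one non-smooth factor. In this work, a real analytic bijection onto the whole stationary region is constructed, for every dimension and order, which preserves the sign of every coefficient. It commutes with relabelling and with changes of units, and it acts separately on subsystems between which there is no feedback. A second version, with explicit inverse and Jacobian, commutes with every invertible linear transformation of the observations. The choice between the two cannot be avoided: no map preserves zeros, acts separately on independent series and commutes with all orthogonal transformations. Any prior can be transferred to the stationary region without changing the probability of any graph. For the usual spike-and-slab and shrinkage priors, the resulting change in total variation can be brought arbitrarily close to the least possible.
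\end{abstract}

\section{\label{sec:intro}Introduction}

Let $\{y_t\}$ be an $m$-variate time series which follows the vector autoregression
\[
y_t=\phi_1y_{t-1}+\cdots+\phi_py_{t-p}+\epsilon_t,
\]
with independent errors $\epsilon_t\sim\mathrm{N}_m(0,\Sigma)$. The variance $\Sigma$ belongs to the set $\mathcal{S}_m^+$ of positive definite matrices, and $\Phi=(\phi_1,\ldots,\phi_p)$ belongs to $\M=M_{m\times m}(\R)^p$. Write $\phi(u)=I_m-\sum_s\phi_su^s$, and let $F=F(\Phi)$ be the $mp\times mp$ companion matrix, so that $\det\phi(u)=\det(I-uF)$. The stationary region $\C$ is the open subset of $\M$ on which the spectral radius $\rho(F)$ is less than one. Its shape is complicated, and so it is convenient to specify a prior, and to sample, in terms of unconstrained matrices $A=(A_1,\ldots,A_p)\in\M$ which are then mapped to $\C$.

Besides smoothness and bijectivity, three properties are desirable in such a map. First, it should \emph{preserve zeros}. Variable $j$ is Granger non-causal for variable $i$ when $\phi_{s,ij}=0$ for all $s$, and we would like to read this from $A$. Second, it should be \emph{separable}: if the system consists of independent parts, the coefficients of one part should not depend on the parameters of another. Third, it should be \emph{equivariant} under linear transformations of $y_t$, so that priors can be chosen to ignore the order or the units of the variables.

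The standard maps are built from partial autocorrelations. They were introduced for $m=1$ by \citet{BS73} and \citet{Mon84}, and for general $m$ by \citet{AK86}; \citet{RML19} give a related construction and \citet{PE26} a recent application to large models. \citet{Hea23} uses symmetric matrix square roots to obtain a smooth bijection which is equivariant under orthogonal transformations. Since each of its steps respects block diagonal matrices, it is also separable. However, as she points out, it does not preserve individual zeros.

Zeros can be retained by rescaling. For $p=1$, \citet[Proposition~4]{DZHFJ23} divide a matrix by its spectral radius and multiply it by a free parameter in $(0,1)$. The work closest to ours is that of \citet{HJWW26}, who take $\phi_s=[\nu/\rho\{F(A)\}]^sA_s$ with $\nu\in(0,1)$ and develop a spike-and-slab prior on this basis. These maps have a redundant parameter, they are undefined when $F(A)$ is nilpotent, and they inherit the non-differentiability of the spectral radius. Nor are they separable. If $p=1$ and $A_1=\diag(a_1,a_2)$, any common factor which achieves stationarity forces $|\phi_{1,22}|<|a_2/a_1|$, so a large parameter for one series pushes an unrelated series towards white noise.

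The non-differentiability can be addressed by an idea from control theory. \citet{DMN09} and \citet{VVMVD09} replace the spectral radius or abscissa by the solution of a smooth scalar equation. Separability is harder. Rescaling each strongly connected component of the Granger graph on its own gives a discontinuous map, because components merge when a zero is perturbed. Giving each equation its own factor is delicate, because shrinking an equation can destroy stationarity. For example, the matrix with rows $(2,2)$ and $(-2,-2)$ is nilpotent, but dividing its second row by four creates the eigenvalue $3/2$.

In this paper we show how separate factors can nevertheless be chosen, and we determine which of the three properties can hold together. For any partition of the variables into groups, Theorem~\ref{thm:main} gives a real analytic bijection from $\M$ to $\C$ which preserves zeros and is separable over the groups. With one variable in each group, the map is fully separable. With a single group, it is equivariant under all invertible matrices and has an explicit inverse. Theorem~\ref{thm:limit} shows that no map has all three properties, and that the equivariance in Theorem~\ref{thm:main} cannot be enlarged for any partition. Section~\ref{sec:prior} describes the induced priors and Section~\ref{sec:posterior} the computations. The contribution is theoretical, and no numerical comparison of samplers is attempted. Proofs are collected in the Appendix.

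\section{\label{sec:reparam}Reparameterization over the stationary region}

\subsection{\label{subsec:map}Reparameterization via discount factors}

Partition $\{1,\ldots,m\}$ into non-empty groups $G_1,\ldots,G_d$. Let $g(i)$ be the index of the group containing $i$, and let $\Pi_b$ be the diagonal matrix which projects onto the coordinates in $G_b$. For $x\in\R^d$, define $x\star\Phi\in\M$ by
\[
(x\star\Phi)_{s,ij}=\exp(sx_{g(i)})\,\phi_{s,ij}.
\]
Then $x\star(x'\star\Phi)=(x+x')\star\Phi$. For scalar $t$ we write $t\star\Phi$ for $(t\one)\star\Phi$, where $\one$ is the $d$-vector of ones. This operation replaces $\phi(u)$ by $\phi(e^tu)$, and so it multiplies the eigenvalues of $F$ by $e^t$. For a function $f$ of $\Phi$, we use $\nabla f(\Phi)$ and $\nabla^2f(\Phi)$ to denote the gradient and Hessian of $x\mapsto f(x\star\Phi)$ at $x=0$. These are a $d$-vector and a symmetric $d\times d$ matrix.

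The construction is based on the cepstral coefficients $c_k$, defined by
\[
-\log\det\phi(u)=\sum_{k\ge1}c_k(\Phi)u^k,\qquad\text{that is,}\qquad c_k=\tr(F^k)/k.
\]
Fix a constant $\kappa>0$ and, on $\C$, put
\begin{equation}\label{eq:defs}
L_k=\frac1k\nabla^2c_k,\qquad W=\kappa\sum_{k\ge1}L_k^2,\qquad v=(I_d+W)^{-1}\one,\qquad V=\frac\kappa2\sum_{k\ge1}\frac1k\|\nabla c_k\|^2 .
\end{equation}
The series converge geometrically and $W$ is positive semi-definite. The vector $v$ minimizes $\|v-\one\|^2+\kappa\sum_k\|L_kv\|^2$. It is therefore a damped least squares compromise between inflating all groups at the same rate and leaving the vectors $\nabla c_k$ unchanged.

Given $A\in\M$, we start from white noise and let the coefficients grow at the rates $v$. Specifically, consider the initial value problem for $\eta(r)\in\R^d$,
\begin{equation}\label{eq:ode}
\eta'(r)=\frac{v\{\Phi(r)\}-\one}{r},\qquad\eta(0)=0,\qquad\text{where}\quad\phi_{s,ij}(r)=\left\{re^{\eta_{g(i)}(r)}\right\}^sa_{s,ij}.
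\end{equation}
Because $v(0)=\one$, the singularity at $r=0$ is removable. We call $\tau_b=e^{\eta_b(1)}$ the \emph{discount factor} of group $b$, although an individual factor is not claimed to be less than one, and we define $T(A)=\Phi(1)$. Thus $\Phi=T(A)$ has elements
\begin{equation}\label{eq:form}
\phi_{s,ij}=\tau_{g(i)}^s\,a_{s,ij}.
\end{equation}

We say that an invertible matrix $H$ \emph{permutes the groups} if $H\Pi_bH^{-1}=\Pi_{\sigma(b)}$ for some permutation $\sigma$ and all $b$. We write $HAH^{-1}$ for $(HA_1H^{-1},\ldots,HA_pH^{-1})$.

\begin{theorem}\label{thm:main}
Let $m,p\ge1$ and $\kappa>0$, and fix any partition. For every $A\in\M$, problem~\eqref{eq:ode} has a unique solution on $[0,1]$ with $\Phi(r)\in\C$, and the following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item The map $T$ is a bijection from $\M$ onto $\C$. The factors $\tau_b$, the map $T$ and its inverse are real analytic.
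\item Each $\phi_{s,ij}$ is positive, zero or negative according as $a_{s,ij}$ is. Appending a lag with $A_{p+1}=0$ does not change the factors.
\item Let $S$ be a union of groups with complement $S'$, and suppose that $a_{s,ij}=0$ whenever $i\in S$ and $j\in S'$. Then the factors of the groups in $S$ are those obtained by applying the construction to the principal submatrices indexed by $S$ alone. The same is true for $S'$.
\item If $H$ permutes the groups, then $T(HAH^{-1})=HT(A)H^{-1}$.
\item The factors satisfy $\prod_b\tau_b=\exp[-V\{T(A)\}]\le1$.
\end{enumerate}
\end{theorem}

The proof rests on the identity $\nabla V=W\one$. Along the path~\eqref{eq:ode}, it bounds the growth of $V$, which is infinite on the boundary of $\C$, and so the path cannot leave the region. When the path is run backwards from an arbitrary stationary point, the same identity bounds the total deviation of $v$ from $\one$, and so the path returns to white noise. The final step, which straightens an attracting flow into a linear one, is a classical device in dynamical systems; compare \citet{Wil67}.

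The map does not involve $\Sigma$. Hence $(\Sigma,A)\mapsto\{\Sigma,T(A)\}$ is an analytic bijection onto $\mathcal{S}_m^+\times\C$ and, in part~(iv), the parameters of the transformed series $Hy_t$ are $H\Sigma H^\T$ and $HAH^{-1}$.

\subsection{\label{subsec:cases}Two special cases}

First take $d=m$, so that each equation has its own factor. Part~(iv) then covers all permutations of the variables and all changes of units. To interpret part~(iii), draw an edge $j\to i$ whenever $a_{s,ij}\ne0$ for some $s$, allowing $i=j$. Ordering the strongly connected components of this graph makes every $A_s$ block triangular. It follows that $\tau_i$ depends only on the coefficients within the component of $i$, and that $\tau_i=1$ if $i$ lies on no cycle. By part~(i), the map remains analytic as edges appear and components merge.

For example, let $p=\kappa=1$, and suppose that a component is a single cycle of length $n$ around which the elements of $A_1$ have product $\alpha$. A calculation in the Appendix shows that each of its $n$ factors equals $(1+\alpha^2)^{-1/(2n)}$. The corresponding product in $\phi_1$ is then
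\begin{equation}\label{eq:loop}
\alpha/(1+\alpha^2)^{1/2}.
\end{equation}
Taking $n=1$ shows that, when $A_1$ and $\Sigma$ are diagonal, $T$ coincides with the map of \citet{Hea23}.

Now take $d=1$. This case is close in spirit to the smoothed spectral radius of \citet{DMN09}, and no differential equation is needed.

\begin{corollary}\label{cor:one}
When $d=1$, the inverse of $T$ is given by
\[
A_s=\det(I-F\otimes F)^{-\kappa s/2}\,\phi_s\qquad(s=1,\ldots,p),
\]
where $F=F(\Phi)$. This is a real analytic bijection from $\C$ onto $\M$ with real analytic inverse. It commutes with $\Phi\mapsto H\Phi H^{-1}$ for every invertible $H$.
\end{corollary}

Here each $\phi_s$ is a positive multiple of $A_s$, so every homogeneous linear restriction within a lag is preserved, as is the rank. Restrictions which link different lags cannot in general be preserved by any homeomorphism. To see this, take $m=1$ and $p=3$, and consider the line through the origin on which $\phi(u)=1-t+t(1-0.9u)^3$, $t\in\R$. The points $t=0$ and $t=1$ are stationary, whereas at $t=8/9$ there is a root of modulus $\sqrt3/1.8<1$. The stationary part of the line is therefore disconnected.

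\subsection{\label{subsec:limit}Limits on what can be preserved}

Ideally, a map would preserve zeros whilst retaining both the separability and the orthogonal equivariance of the partial autocorrelation map. To show that this is impossible, consider an arbitrary function $R:\mathcal{S}_m^+\times\M\to\C$, which may depend on $\Sigma$ and need not be a bijection. Write $\Phi=R(\Sigma,A)$. We say that $R$
\begin{itemize}[nosep]
\item \emph{preserves zeros} if $\phi_{s,ij}=0$ exactly when $a_{s,ij}=0$;
\item is \emph{separable} over the groups if, whenever $\Sigma$ and all the $A_s$ are block diagonal with respect to the partition, so are the $\phi_s$, and each block of $\Phi$ depends only on the corresponding blocks of $\Sigma$ and $A$;
\item is \emph{equivariant} under $H$ if $R(H\Sigma H^\T,HAH^{-1})=HR(\Sigma,A)H^{-1}$ for all $(\Sigma,A)$.
\end{itemize}

\begin{theorem}\label{thm:limit}
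Let $p\ge1$ and suppose that $R$ is separable over a partition with $d\ge2$ groups.
\begin{enumerate}[label=(\roman*),nosep]
\item If $R$ preserves zeros, then it is not equivariant under all orthogonal matrices. For $m\ge3$, this remains true if $R$ is only required to preserve off-diagonal zeros.
\item If $R$ is continuous, preserves zeros and is equivariant under all invertible block diagonal matrices, then every $H$ under which it is equivariant permutes the groups.
\end{enumerate}
\end{theorem}

Part~(ii) shows that no continuous, separable map which preserves zeros has a group of symmetries strictly containing that of $T$. Table~\ref{tab:summary} summarizes the position. For $m\ge2$, any two of the three properties can be obtained from a smooth bijection, and all three cannot be obtained from any map.

\begin{table}[ht]
\centering
\begin{tabular}{lccl}
\toprule
Map & Preserves zeros & Separable & Equivariant under\\
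\midrule
\citet{Hea23} & no & yes & orthogonal matrices\\
$T$ with $d=1$ & yes & no & all invertible matrices\\
$T$ with $d=m$ & yes & yes & permutations and changes of units\\
\bottomrule
\end{tabular}
\caption{\label{tab:summary}Smooth bijections onto the stationary region for $m\ge2$. Separability refers to the partition into single variables.}
\end{table}

\section{\label{sec:prior}Prior distributions over the unconstrained space}

\subsection{\label{subsec:general}General form}

Any prior $\pi$ for $A$ induces a prior $\pi_\kappa$ for $\Phi=T(A)$ which is concentrated on $\C$. For a set $E$ of positions $(s,i,j)$, let $\M_E$ be the subspace of $\M$ in which all other elements vanish. Spike-and-slab and continuous shrinkage priors can be written as a sum over $E$ of measures with densities $f_E$ on the subspaces $\M_E$. By Theorem~\ref{thm:main}, $T$ restricts to an analytic bijection from $\M_E$ onto $\M_E\cap\C$. Its absolute Jacobian determinant is
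\begin{equation}\label{eq:jac}
J_E(A)=|\det(I_d+\nabla\log\tau)|\prod_{(s,i,j)\in E}\tau_{g(i)}^s,
\end{equation}
where the $d\times d$ matrix $\nabla\log\tau$ has rows $\{\nabla\log\tau_b(A)\}^\T$. When $d=1$, the induced density on $\M_E\cap\C$ is explicit. With $n_E=\sum_{(s,i,j)\in E}s$, and $\lambda_1,\ldots,\lambda_{mp}$ the eigenvalues of $F(\Phi)$, it is
\begin{equation}\label{eq:dens}
f_E\{T^{-1}(\Phi)\}\left(1+\kappa\sum_{i,j}\frac{\lambda_i\lambda_j}{1-\lambda_i\lambda_j}\right)\det(I-F\otimes F)^{-\kappa n_E/2}.
\end{equation}

Stationarity makes the variance $\Gamma_0$ of $y_t$ finite for each parameter value. The next result also controls it after averaging over the prior.

\begin{proposition}\label{prop:growth}
There are constants $C$ and $N$, depending only on $m$, $p$, $\kappa$ and the partition, such that $\|\Gamma_0\|\le C\|\Sigma\|(1+\|A\|)^N$ whenever $\Phi=T(A)$.
\end{proposition}

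In particular, if $A$ is Gaussian and independent of $\Sigma$, then $\|\Gamma_0\|$ has finite prior moments of every order for which $\|\Sigma\|$ does.

\subsection{Exchangeable prior distribution}

When $d=1$ or $d=m$, the map commutes with all permutations. An exchangeable prior for $A$, such as the hierarchical prior of \citet{Hea23}, therefore induces an exchangeable prior for $\Phi$. If every $A_s$ has one common diagonal element and one common off-diagonal element, then the factors are equal by part~(iv) of Theorem~\ref{thm:main}, and the $\phi_s$ have the same form. Priors can also be made free of units. For instance, suppose that, given $\Sigma$, the $a_{s,ij}$ are independent $\mathrm{N}(0,\omega_s^2\Sigma_{ii}/\Sigma_{jj})$. Then rescaling the variables transforms the conditional prior for $\Phi$ exactly as it transforms $\Phi$.

\subsection{Prior distribution for sparse systems}

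Every pattern of zeros and signs has the same probability under $\pi_\kappa$ as under $\pi$. Unlike truncation to $\C$, the transformation introduces no normalizing constant depending on the graph or on hyperparameters. Suppose further that $d=m$ and that, given $E$ and any hyperparameters, the free elements of $A$ are independent. Then the diagonal blocks of $\Phi$ belonging to different strongly connected components are conditionally independent. Moreover, each has the prior that it would have received if its component had been modelled alone.

Zeros in $\Sigma^{-1}$ can be handled by the mixed parameterization of an exponential family \citep{BN78}. Given positive numbers $\sigma_i^2$ and a symmetric matrix $K$ with zero diagonal, consider $\sum_i\sigma_i^2z_i-\log\det\{K+\diag(z)\}$ on the set of $z$ for which $K+\diag(z)$ is positive definite. This function has a positive definite Hessian. It diverges at the boundary and, by Hadamard's inequality, at infinity. Its unique stationary point gives the only $\Sigma$ with diagonal elements $\sigma_i^2$ whose inverse has off-diagonal part $K$. Thus $A$, $K$ and the $\log\sigma_i^2$ are unconstrained coordinates for the whole model, in which the zeros of both $\Phi$ and $\Sigma^{-1}$ are visible.

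\subsection{\label{subsec:kappa}Choice of the constant $\kappa$}

Beliefs are usually expressed about $\Phi$, so it is useful to know when $A$ can be given the same interpretation. Every distribution on $\C$ is at total variation distance at least $\pi(\M\setminus\C)$ from $\pi$. For small $\kappa$, this bound is almost attained.

\begin{proposition}\label{prop:tv}
Suppose that $\pi$ has the form described in Section~\ref{subsec:general}, with each $f_E$ continuous almost everywhere on $\M_E$. Then, for any partition,
\[
\lim_{\kappa\to0}\ \sup_B|\pi_\kappa(B)-\pi(B)|=\pi(\M\setminus\C).
\]
\end{proposition}

For the fully separable map, there is also a bound on the distortion which does not depend on the number of variables.

\begin{proposition}\label{prop:free}
Let $d=m$ and $0<\delta<1$, and suppose that $\kappa\le(1-\delta)^2/(2p^2)$. If $\sum_{s,j}\delta^{-s}|a_{s,ij}|\le1$ for every $i$, then $\max_i|\log\tau_i|\le\kappa p^2\delta/(1-\delta)$.
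\end{proposition}

A small value of $\kappa$ has a cost. The mass which $\pi$ places outside $\C$ must be moved inside, and Proposition~\ref{prop:tv} leaves little room for it except near the boundary. A larger value is preferable when near unit roots are implausible.

\section{\label{sec:posterior}Posterior inference through MCMC}

The exact Gaussian likelihood is positive and analytic on $\mathcal{S}_m^+\times\C$, and hence it is analytic in $(\Sigma,A)$. The parameter $A$ is identified whenever $\Phi$ is. Hamiltonian Monte Carlo can therefore be applied to the continuous parameters, with indicators of zeros updated separately as in \citet{HJWW26}. Since the prior is specified for $A$, the Jacobian is not required.

When $d=1$, part~(v) of Theorem~\ref{thm:main} determines the factor. If $\mu_1,\ldots,\mu_{mp}$ are the eigenvalues of $F(A)$, then $\tau$ is the unique positive solution, with $\tau\max_i|\mu_i|<1$, of
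\[
\tau^{2/\kappa}=\prod_{i,j}(1-\tau^2\mu_i\mu_j).
\]
When $d>1$, we must integrate the $d$-dimensional equation~\eqref{eq:ode}. Put $N_l(u)=\sum_ss^l\phi_su^s$ and $Q(u)=N_1(u)\phi(u)^{-1}$. For $d=m$, differentiating $-\log\det\phi(u)$ gives
\begin{equation}\label{eq:series}
\sum_k(\nabla c_k)_iu^k=Q_{ii}(u),\qquad\sum_kk(L_k)_{ij}u^k=\delta_{ij}\{N_2(u)\phi(u)^{-1}\}_{ii}+Q_{ij}(u)Q_{ji}(u),
\end{equation}
where $\delta_{ij}$ is the Kronecker delta. For a coarser partition, the elements are summed within groups. The first $n$ matrices $L_k$ can thus be computed from the impulse responses in $O(npm^3+n^2m^2)$ operations.

Error in the integration need not compromise stationarity or sparsity. Given any approximation $\hat\eta$ to $\eta(1)$, we can replace it by $\hat\eta+t\one$, where $t$ restores the identity in part~(v):
\begin{equation}\label{eq:correct}
\one^\T(\hat\eta+t\one)+V\{(\hat\eta+t\one)\star A\}=0.
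\end{equation}
The argument of $V$ is stationary on an interval $-\infty<t<t^*\le\infty$. By Lemma~\ref{lem:V} in the Appendix, the left side of~\eqref{eq:correct} has derivative $d+\one^\T W\one>0$ and increases from $-\infty$ to $\infty$ on this interval. The solution is therefore unique, and it gives stationary coefficients with exactly the signs of $A$.

\section{\label{sec:discussion}Discussion}

The preservation of zeros is particularly useful for vector autoregressive moving average models, because the usual identifying restrictions are zeros. An echelon form \citep[Chapter~12]{Lut05} can be written as
\[
\phi_0y_t=\sum_{s=1}^p\phi_sy_{t-s}+\phi_0\epsilon_t+\sum_{s=1}^q\theta_s\epsilon_{t-s},
\]
in which $\phi_0$ is lower triangular with unit diagonal and prescribed elements of the coefficient matrices vanish. With $d=1$, take $\Phi=\phi_0T(\phi_0^{-1}A)$ and $(\theta_1,\ldots,\theta_q)=-\phi_0T(-\phi_0^{-1}A')$, where multiplication is applied to each lag and $A'$ has $q$ lags. Each $\phi_s$ is a positive multiple of $A_s$ and each $\theta_s$ is a positive multiple of $A_s'$. The free elements of $(\phi_0,A,A')$ are consequently unconstrained analytic coordinates for all stationary and invertible models with the prescribed zeros. Parameter values at which the two operators have a common left factor are not removed.

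The earlier maps retain some advantages. Our $A_s$ are interpreted as undiscounted autoregressive coefficients, and they are not functions of a single partial autocorrelation matrix. Unlike the construction of \citet{HJWW26}, ours does not allow the prior for the spectral radius to be specified directly. Finally, for $d>1$ the map is defined by a differential equation whose coefficients converge slowly near a unit root. We do not know whether a separable, zero-preserving analytic bijection can be written in closed form, and the practical cost of integrating~\eqref{eq:ode} within a sampler remains to be assessed.

\appendix

\section*{Appendix}

We use the standard fact that the maximal solution of a differential equation with real analytic right side is unique, has an open domain, and is jointly real analytic in time, initial value and parameters.

\subsection*{The barrier and the flow}

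\begin{lemma}\label{lem:V}
The functions $V$, $W$ and $v$ are real analytic on $\C$, with $V\ge0$, $V(0)=0$ and $W(0)=0$. They satisfy
\begin{equation}\label{eq:key}
\nabla V=W\one,\qquad V\ge-\frac{\kappa}{2d}\log\det(I-F\otimes F),
\end{equation}
with equality in the second relation when $d=1$. In particular, $V\to\infty$ at every boundary point of $\C$.
\end{lemma}

\begin{proof}
Allow the elements of $\Phi$ to be complex. The set on which $\rho(F)<1$ is open, and on any compact subset the polynomials $c_k$ satisfy $|c_k|\le mp\rho_0^k$ for some $\rho_0<1$. By Cauchy's estimates, their first and second derivatives also decay geometrically, uniformly on compact subsets. The series in~\eqref{eq:defs}, with $\|z\|^2$ read as $z^\T z$, therefore define holomorphic functions and can be differentiated term by term. For real $\Phi$, the matrices $L_k$ are real and symmetric, so $I_d+W$ is positive definite and $v$ is analytic. The values at zero follow from $x\star0=0$.

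Since $c_k(t\star\Phi)=e^{kt}c_k(\Phi)$, we have $\one^\T\nabla c_k=kc_k$. Applying $\nabla$ to this identity gives $L_k\one=\nabla c_k$. Hence
\[
\nabla V=\kappa\sum_kk^{-1}(\nabla^2c_k)\nabla c_k=\kappa\sum_kL_kL_k\one=W\one .
\]
By the Cauchy--Schwarz inequality, $\|\nabla c_k\|^2\ge(kc_k)^2/d=\tr\{(F\otimes F)^k\}/d$, with equality if $d=1$. Multiplying by $\kappa/(2k)$ and summing gives the second relation. At a boundary point, the real matrix $F$ has eigenvalues $\lambda$ and $\bar\lambda$ with $\lambda\bar\lambda=1$, and so $\det(I-F\otimes F)=0$.
\end{proof}

Consider the autonomous equation on $\C$,
\begin{equation}\label{eq:flow}
\frac{\mathrm{d}\phi_{s,ij}}{\mathrm{d}t}=s\,v_{g(i)}(\Phi)\,\phi_{s,ij},
\end{equation}
and let $\Theta_t(\Phi)$ denote the solution which equals $\Phi$ at $t=0$.

\begin{lemma}\label{lem:flow}
The solution exists for all $t\in\R$, and so each $\Theta_t$ is an analytic bijection of $\C$ with inverse $\Theta_{-t}$. Along any solution, $\|v\|\le\surd d$ and
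\begin{equation}\label{eq:energy}
\|\one-v\|^2\le\frac{\mathrm{d}V}{\mathrm{d}t}=\one^\T(\one-v)\le d.
\end{equation}
Moreover, $\Theta_{-t}(\Phi)\to0$ as $t\to\infty$ for every $\Phi\in\C$.
\end{lemma}

\begin{proof}
Solving~\eqref{eq:flow} element by element shows that $\Theta_t(\Phi)=x(t)\star\Phi$, where $x(t)=\int_0^tv\{\Theta_{t'}(\Phi)\}\,\mathrm{d}t'$. The symmetric matrix $P=(I_d+W)^{-1}W$ has eigenvalues in $[0,1)$, and $\one-v=P\one$. Therefore $\|v\|\le\surd d$ and, by~\eqref{eq:key},
\[
\mathrm{d}V/\mathrm{d}t=v^\T\nabla V=\one^\T P\one .
\]
Since $\one^\T P^2\one\le\one^\T P\one\le d$, this proves~\eqref{eq:energy}.

On a bounded time interval, both $x(t)$ and $V\{\Theta_t(\Phi)\}$ are consequently bounded. By Lemma~\ref{lem:V}, the solution stays in a compact subset of $\C$. It therefore exists for all time.

For $t>0$, the Cauchy--Schwarz inequality,~\eqref{eq:energy} and $V\ge0$ give
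\[
\|x(-t)+t\one\|^2=\left\|\int_{-t}^0(\one-v)\,\mathrm{d}t'\right\|^2\le t\int_{-t}^0\frac{\mathrm{d}V}{\mathrm{d}t'}\,\mathrm{d}t'\le tV(\Phi).
\]
Every element of $x(-t)$ thus tends to $-\infty$, and so $x(-t)\star\Phi\to0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

\emph{Existence.} Regard the coefficients $(re^{\eta_{g(i)}})^sa_{s,ij}$ in~\eqref{eq:ode} as an analytic function of $(r,\eta,A)\in\R\times\R^d\times\M$. The set on which they lie in $\C$ is open and contains the hyperplane $r=0$. On this set $v-\one$ is analytic, and it vanishes on the hyperplane. The quotient $(v-\one)/r$ is therefore analytic, and~\eqref{eq:ode} has a unique solution $\eta(r,A)$ on some interval $[0,r_0]$ with $r_0>0$.

For $r=e^t$ we have $\Phi(r)=\{\eta(r)+t\one\}\star A$, and~\eqref{eq:ode} says that the derivative of $\eta(e^t)+t\one$ with respect to $t$ is $v$. Hence $t\mapsto\Phi(e^t)$ solves~\eqref{eq:flow}. By Lemma~\ref{lem:flow}, it continues in $\C$ for all $t$, and integrating $v-\one$ along it extends $\eta$ to all $r\ge0$. It follows that $\eta(1,A)$ and $T(A)=\eta(1,A)\star A$ are analytic on $\M$.

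\emph{Part (i).} The function $r\mapsto\eta(re^t,A)$ solves~\eqref{eq:ode} with $A$ replaced by $t\star A$. By uniqueness, $T(t\star A)=\Phi(e^t)$. That is,
\begin{equation}\label{eq:conj}
T(t\star A)=\Theta_t\{T(A)\}\qquad(t\in\R,\ A\in\M).
\end{equation}
Since $\eta(1,0)=0$, we have $T(0)=0$ and the derivative of $T$ at zero is the identity. Thus $T$ maps a neighbourhood $U$ of zero bijectively onto a neighbourhood $U'$ of zero, with analytic inverse.

Suppose that $T(A)=T(A')$. For large $t$, both $(-t)\star A$ and $(-t)\star A'$ lie in $U$, and by~\eqref{eq:conj} they have the same image. Hence $A=A'$. Next let $\Phi\in\C$. By Lemma~\ref{lem:flow}, $\Theta_{-t}(\Phi)\in U'$ for large $t$, say $\Theta_{-t}(\Phi)=T(A')$. Then $\Phi=T(t\star A')$ by~\eqref{eq:conj}. So $T$ is a bijection. For the same $t$, its inverse near $\Phi$ is the composition of $\Theta_{-t}$, the analytic inverse on $U'$, and the linear map $A'\mapsto t\star A'$. The inverse is therefore analytic.

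\emph{Part (ii).} The first statement follows from~\eqref{eq:form}. Appending a zero lag does not change $c_k(x\star A)$ for any $x$, so it does not change~\eqref{eq:ode}.

\emph{Part (iii).} Every $\Phi$ of the form $x\star A$ is block triangular. Thus $\det\phi(u)$ is the product of the determinants for $S$ and $S'$, and $\Phi$ is stationary exactly when both diagonal blocks are. The function $c_k(x\star\Phi)$ is the sum of the corresponding functions for the two blocks. The first involves only the elements of $x$ for groups in $S$, and the second only those for groups in $S'$. Hence $L_k$ and $W$ are block diagonal, with blocks equal to the matrices for the two subsystems. Problem~\eqref{eq:ode} therefore splits into the problems for $S$ and $S'$.

\emph{Part (iv).} Let $O$ be the permutation matrix with $(Ox)_{\sigma(b)}=x_b$. The $s$th matrix in $x\star\Phi$ is $\sum_be^{sx_b}\Pi_b\phi_s$, and so $H(x\star\Phi)H^{-1}=(Ox)\star(H\Phi H^{-1})$. Both $\C$ and the $c_k$ are invariant under $\Phi\mapsto H\Phi H^{-1}$. It follows that $L_k(H\Phi H^{-1})=OL_k(\Phi)O^\T$ and hence that $v(H\Phi H^{-1})=Ov(\Phi)$. By uniqueness in~\eqref{eq:ode}, $\eta(r,HAH^{-1})=O\eta(r,A)$, which gives the result.

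\emph{Part (v).} By~\eqref{eq:ode} and the equality in~\eqref{eq:energy}, $\one^\T\eta(r)+V\{\Phi(r)\}$ is constant for $r>0$. It tends to zero as $r\to0$, so it vanishes at $r=1$. \qed

\subsection*{Special cases and Jacobians}

When $d=1$, part~(v) and Lemma~\ref{lem:V} give $\tau=e^{-V}=\det(I-F\otimes F)^{\kappa/2}$. Every invertible matrix permutes the single group, and Corollary~\ref{cor:one} follows.

For~\eqref{eq:loop}, part~(iii) allows us to consider the cycle alone. Let $\gamma$ be the product of the elements of $\phi_1$ around it. Then $\det\phi(u)=1-\gamma u^n$, so $c_{nl}=\gamma^l/l$ and the other $c_k$ vanish. Hence $\nabla c_{nl}=\gamma^l\one$ and $V=-\frac12\log(1-\gamma^2)$. Each $L_k$ is a multiple of $\one\one^\T$, so $v$ is a multiple of $\one$ and the factors are equal. By part~(v), $\gamma=\alpha\tau_1^n$ with $\tau_1^n=(1-\gamma^2)^{1/2}$. Solving gives $\tau_1^n=(1+\alpha^2)^{-1/2}$.

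For~\eqref{eq:jac}, write $\eta=\log\tau$, and let $Y_b\in\M_E$ be the derivative of $x\star A$ with respect to $x_b$ at zero. The derivative of $T$ on $\M_E$ is $h\mapsto\eta\star\{h+\sum_b\mathrm{D}\eta_b(h)Y_b\}$. The diagonal map $h\mapsto\eta\star h$ contributes the product in~\eqref{eq:jac}. By the identity $\det(I+XY)=\det(I+YX)$, the map in braces has the same determinant as the $d\times d$ matrix with elements $\delta_{bc}+\mathrm{D}\eta_b(Y_c)$, which is $I_d+\nabla\log\tau$. When $d=1$, differentiating $\eta=-V(\eta\star A)$ gives $\nabla\eta=-W(1+\nabla\eta)$, so $1+\nabla\eta=(1+W)^{-1}$. In this case $W=\kappa\sum_k\{\tr(F^k)\}^2$, and summing the geometric series gives~\eqref{eq:dens}.

\subsection*{Proof of Theorem~\ref{thm:limit}}

Let $e_i$ be the $i$th coordinate vector and $E_{ij}=e_ie_j^\T$. Suppose that $R$ preserves at least the off-diagonal zeros, and that variables $1$ and $2$ lie in different groups. Consider
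\begin{equation}\label{eq:test}
\Sigma=I_m,\qquad A_1=aE_{11}+E_{22},\qquad A_2=\cdots=A_p=0\qquad(a\in\R).
\end{equation}
All the $\phi_s$ are then diagonal. Write $h(a)=\phi_{1,11}$. Since $h(a)$ is the sum of the reciprocal roots of a stationary scalar polynomial of degree at most $p$, we have $|h(a)|<p$. By separability, $\beta_j=\phi_{1,jj}$ does not depend on $a$ when $j$ lies outside the group of variable $1$. If $R$ preserves all zeros, then $\beta_2\ne0$.

\emph{Part (i).} Suppose that $R$ is equivariant under all orthogonal matrices. Any non-zero vector $z$ is proportional to a row of an orthogonal matrix. Hence, if $R$ preserves all zeros, $z^\T A_1z=0$ implies $z^\T\phi_1z=0$. For $a<0$, taking $z=e_1+(-a)^{1/2}e_2$ gives $h(a)=a\beta_2$. This contradicts the boundedness of $h$.

Now let $m\ge3$ and assume only that off-diagonal zeros are preserved. Take variable $1$ from a smallest group, so that we may label two variables outside that group as $2$ and $3$. Any two orthogonal non-zero vectors $z$ and $z'$ are proportional to distinct rows of an orthogonal matrix. Hence $z^\T A_1z'=0$ if and only if $z^\T\phi_1z'=0$. Taking $z=e_1-ae_2+(a-1)e_3$ and $z'=e_1+e_2+e_3$ gives $h(a)=a(\beta_2-\beta_3)+\beta_3$. As $h$ is bounded, $\beta_2=\beta_3$. But then $z=e_2+e_3$ and $z'=e_2-e_3$ give $z^\T A_1z'=1$ and $z^\T\phi_1z'=0$, a contradiction.

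\emph{Part (ii).} By continuity, the matrices under which $R$ is equivariant form a closed subgroup $\mathcal{H}$ of the general linear group. By the closed subgroup theorem, $\mathfrak{h}=\{X:e^{tX}\in\mathcal{H}\text{ for all }t\in\R\}$ is a linear space which is invariant under conjugation by $\mathcal{H}$. It contains the algebra $\mathfrak{b}$ of block diagonal matrices.

Suppose that $\mathfrak{h}\ne\mathfrak{b}$. Conjugation by $\diag(z_1,\ldots,z_m)$ multiplies $E_{ij}$ by $z_i/z_j$, and these characters are distinct for distinct off-diagonal positions. Therefore $\mathfrak{h}$ contains some $E_{ij}$ with $i$ and $j$ in different groups. After relabelling, $H_c=I_m+cE_{12}$ belongs to $\mathcal{H}$ for every real $c$. In~\eqref{eq:test}, replace $A_1$ by $aE_{11}+E_{22}+\varepsilon E_{21}$, where $\varepsilon\ne0$. Preservation of zeros gives $\phi_1=a'E_{11}+b'E_{22}+\varepsilon'E_{21}$ for some $a'$, $b'$ and $\varepsilon'$. The first two diagonal elements of $H_cA_1H_c^{-1}$ are $a+c\varepsilon$ and $1-c\varepsilon$, and those of $H_c\phi_1H_c^{-1}$ are $a'+c\varepsilon'$ and $b'-c\varepsilon'$. Choosing $c=-a/\varepsilon$ and then $c=1/\varepsilon$ shows that $a'=a\varepsilon'/\varepsilon$ and $b'=\varepsilon'/\varepsilon$. Thus $a'=ab'$. Letting $\varepsilon\to0$ gives $h(a)=a\beta_2$, which is again a contradiction.

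Hence $\mathfrak{h}=\mathfrak{b}$, and conjugation by any $H\in\mathcal{H}$ is an automorphism of the associative algebra $\mathfrak{b}$. It must permute the minimal central idempotents of $\mathfrak{b}$, which are $\Pi_1,\ldots,\Pi_d$. \qed

\subsection*{Proofs for Section~\ref{sec:prior}}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Use the Euclidean norm on $\M$ and put $t=\log(1+\|A\|)$. Then $A'=(-t)\star A$ lies in the closed unit ball, whose image under $T$ is a compact subset of $\C$. By~\eqref{eq:conj}, $\Phi=\Theta_t\{T(A')\}$. Lemma~\ref{lem:flow} therefore gives $\|\Phi\|\le C_1e^{pt\surd d}$ and $V(\Phi)\le C_1+td$ for a constant $C_1$. By~\eqref{eq:key}, both $\|F\|$ and $1/\det(I-F\otimes F)$ are bounded by a constant times a power of $1+\|A\|$. Now $\Gamma_0$ is the leading block of the solution of $X=FXF^\T+\diag(\Sigma,0,\ldots,0)$. This is a linear system with matrix $I-F\otimes F$, and Cramer's rule completes the proof.
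\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tv}]
The right side of~\eqref{eq:ode} is also analytic in $\kappa$ near $\kappa=0$. If $\kappa=0$ and $A\in\C$, then $\eta\equiv0$ is a solution on $[0,1]$, because $(\log r)\star A\in\C$ for $0<r\le1$. Thus $\eta(1,A)$ is analytic in $(A,\kappa)$ near $\C\times\{0\}$ and vanishes on that set. It follows that $T(A)\to A$ and $J_E(A)\to1$ as $\kappa\to0$, for each $A\in\M_E\cap\C$.

Let $f_{E,\kappa}$ be the density of the component of $\pi_\kappa$ on $\M_E$. The Lebesgue measures on the different $\M_E$ are mutually singular, so the total variation distance equals $1-\sum_E\int\min(f_E,f_{E,\kappa})$. Substituting $\Phi=T(A)$ gives
\[
\int_{\M_E}\min(f_E,f_{E,\kappa})=\int_{\M_E}\min[f_E\{T(A)\}J_E(A),\,f_E(A)]\,\mathrm{d}A.
\]
The integrand tends to $f_E(A)$ for almost every $A\in\M_E\cap\C$. By Fatou's lemma, the upper limit of the distance is at most $1-\pi(\C)$. Taking $B=\C$ shows that the distance is never smaller than this.
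\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let $\|\cdot\|_\infty$ denote the maximum norm for vectors and the maximum absolute row sum for matrices. First suppose that $\sum_{s,j}\varepsilon^{-s}|\phi_{s,ij}|\le1$ for every $i$, where $0<\varepsilon<1$. Let $|\Phi|$ be obtained by taking absolute values of the elements. Its impulse responses satisfy $\Psi_0=I_m$ and $\Psi_k=\sum_s|\phi_s|\Psi_{k-s}$, with $\Psi_k=0$ for $k<0$. By induction, $\|\Psi_k\|_\infty\le\varepsilon^k$.

The elements of $L_k$ are polynomials in $\Phi$ with non-negative coefficients. Using $L_k\one=\nabla c_k$ and~\eqref{eq:series}, the $i$th absolute row sum of $L_k(\Phi)$ is therefore at most
\[
\{\nabla c_k(|\Phi|)\}_i=\sum_ss(|\phi_s|\Psi_{k-s})_{ii}\le p(\Psi_k)_{ii}\le p\varepsilon^k .
\]
Consequently $\|W\|_\infty\le\kappa p^2\varepsilon^2/(1-\varepsilon^2)$.

Now follow the solution of~\eqref{eq:ode} for $0<r\le1$. As long as $\|\eta(r)\|_\infty\le\frac12\log(1/\delta)$, the coefficients $\Phi(r)$ satisfy the preceding condition with $\varepsilon=r\surd\delta$. Then $\|W\|_\infty\le\kappa p^2r^2\delta/(1-\delta)\le1/2$, and so $\|v-\one\|_\infty\le2\|W\|_\infty$. Integrating~\eqref{eq:ode} gives
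\[
\|\eta(r)\|_\infty\le\frac{\kappa p^2r^2\delta}{1-\delta}\le\frac{\delta(1-\delta)}{2}<\frac12\log\frac1\delta .
\]
By continuity, the provisional bound on $\eta$ is never reached. The estimate therefore holds at $r=1$.
\end{proof}

\end{document}
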